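\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\def\sm{\sigma_M}
\def\GE{\Gamma_{\!E}}
\def\eps{\epsilon}

\begin{center}
{\Large\bf Optimal Width Measurements at a Muon Collider}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

This note continues the study of narrow $s$-channel resonances in
ref. \cite{source}. The widths quoted there come from a scan
\cite{barger} at $E=M$ and $M\pm2\sm$, where $\sm$ is the center
of mass energy spread. For $\sm\approx\Gamma$ a relative error on
$\sm$ is amplified about three times in $\Gamma$, and the
amplification grows for narrower states \cite{JHEP}. This led to
the requirement that $\sm$ be known to one per cent, and to an
alternative method in which $\sm$ is varied at the peak
\cite{ratio}. Later studies of the Higgs boson used uniform scans
\cite{HL} and added initial state radiation \cite{GHL}. The most
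detailed one \cite{BGL} optimizes the range and the number of steps
of such a scan, for up to $20$ fb$^{-1}$.

Here I look for the smallest error over all possible scans, for a
given knowledge of $\sm$. I first solve the problem exactly without
radiation. I then prove, with radiation included, that for a very
narrow resonance in a clean channel the best error grows like
$\sm/\Gamma$ up to a logarithm. The methods of refs.
\cite{source,ratio} give at best $(\sm/\Gamma)^{3/2}$. To leading
order this optimum needs no external measurement of $\sm$. Finally,
for the 125 GeV Higgs with $20$ fb$^{-1}$, I give scans reaching
$1.07\%$, $1.48\%$ and $2.14\%$ when $\sm$ is known exactly, known
to $1\%$, or unknown. With the same inputs a uniform scan over
$\pm8$ MeV gives $1.39\%$, $2.06\%$ and $5.9\%$.

Several ingredients are known. The variational bound used below is
that of optimal design theory \cite{elfving}, and the optimization
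of scans with few points has been discussed in ref. \cite{mo}.
Fitting the spread together with the width is customary in
quarkonium scans and was anticipated for the Higgs in refs.
\cite{HL,snowmass}. That Lorentzian wings outlast a Gaussian core
is familiar from spectroscopy. To my knowledge the sharp limit
(\ref{law}), its independence of the error on $\sm$, and the Higgs
scans with their bounds are new.

Let me define $x=(E-M)/\sm$ and $g=\Gamma/2\sm$. I write $G$ for
the unit Gaussian and $\GE$ for Euler's function. For $\Gamma\ll M$
the Breit-Wigner shape is
$g^2/(x^2+g^2)=g\,{\rm Re}\int_0^\infty e^{-\zeta t}dt$, with
$\zeta=g-ix$. A Gaussian beam multiplies the integrand by
$e^{-t^2/2}$. Soft photons remove an energy $k\sm$ with a
distribution proportional to $k^{\beta-1}$, where
$\beta=(2\alpha/\pi)[\ln(M^2/m_\mu^2)-1]$ \cite{soft}. Up to a
constant, this multiplies the integrand by $(it)^{-\beta}$. The
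observed signal in the channel $F$ is therefore $A_FS(x)$, with
\begin{equation}\label{shape}
S={\rm Re}\,[e^{-i\pi\beta/2}m_0],\qquad
m_n=\int_0^\infty t^{n-\beta}e^{-\zeta t-t^2/2}dt .
\end{equation}
Here $A_F=g\sigma_0^F$, and $\sigma_0^F$ is the Born peak
cross-section times a radiative factor independent of $E$ and
$\Gamma$. The logarithmic responses of the signal to the width, the
mass and the spread are given by
\begin{equation}\label{scores}
u=\frac{g\,\partial_gS}{S},\qquad z=\frac{S'}{S},\qquad
v=\frac{S''}{S}=\beta-1-u-xz .
\end{equation}
The last equality follows from $m_2=(1-\beta)m_0-\zeta m_1$.

A scan assigns fractions $\xi_i$ of the integrated luminosity $L$
to points $x_i$. The counts are Poisson distributed, with known flat
backgrounds $b_F$. The mass and all the $A_F$ are free. The spread
has an external measurement of relative error $\eps$, with
$\eps=\infty$ if there is none. By the error on the width I mean
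the large-sample likelihood error, $\Delta\Gamma/\Gamma=I^{-1/2}$,
where $I$ is the Fisher information left after eliminating the other
parameters. Eliminating them amounts to minimizing the Fisher
quadratic form, so that
\begin{equation}\label{info}
I=\min_{a_F,p,q}\Big[L\sum_i\xi_i\Phi(x_i)+\frac{q^2}{\eps^2}\Big],
\end{equation}
where $q=0$ if $\eps=0$, and
\begin{equation}
\Phi=\sum_FW_F\,(u-a_F-pz-qv)^2,\qquad
W_F=\frac{(A_FS)^2}{A_FS+b_F}.
\end{equation}
Any one choice of $a_F,p,q$ then gives a bound valid for every scan:
\begin{equation}\label{bound}
I\le L\,\sup_x\Phi(x)+q^2/\eps^2 .
\end{equation}

{\it The optimum without radiation} - Take $\beta=0$, $\eps=0$ and
one channel with any background. For every value of $\Gamma/\sm$ the
smallest error is
\begin{equation}\label{three}
\frac{\Delta\Gamma}{\Gamma}=\frac{\kappa}{\sqrt L},\qquad
\kappa=\min_{x>0}\frac{W(0)^{-1/2}+W(x)^{-1/2}}{u(x)-u(0)} .
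\end{equation}
If the minimum is at $x_1$, this error is reached by dividing $L$
between the peak and the pair $\pm x_1$ in the ratio
$W(0)^{-1/2}:W(x_1)^{-1/2}$, with equal shares at $\pm x_1$.

To prove this, note that $S$ and $u$ are even, and that for $x>0$
\[
S'(x)=\int_0^\infty[G(x-y)-G(x+y)]\,
\partial_y\frac{g}{y^2+g^2}\,dy<0 .
\]
Thus $W$ decreases with $|x|$. Next, $u(x)$ is the average of
$(y^2-g^2)/(y^2+g^2)$ over $y>0$ with weight
$e^{-y^2/2}\cosh(xy)/(y^2+g^2)$. Hence $u'(x)$ is the covariance of
that function with $y\tanh(xy)$. Both increase with $y$, so $u$
increases with $|x|$. The ratio in (\ref{three}) is then positive
and diverges at $0$ and at $\infty$, so $x_1$ exists.

Choose $p=0$ and $a=u(0)+W(0)^{-1/2}/\kappa$. The definition of
$\kappa$ gives $\sqrt W(u-a)\le1/\kappa$. The two monotonicity
properties give $\sqrt W(a-u)\le1/\kappa$. By (\ref{bound}), every
scan has $I\le L/\kappa^2$. For the proposed scan the minimum in
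(\ref{info}) is at $p=0$, because $z$ is odd. Minimizing over $a$
gives
\[
I=\frac{L\,[u(x_1)-u(0)]^2}
{[\xi_0W(0)]^{-1}+[(1-\xi_0)W(x_1)]^{-1}}=\frac{L}{\kappa^2},
\]
where $\xi_0$ is the fraction spent at the peak. This proves
(\ref{three}).

As an example take $\Gamma\gg\sm$ and $b=0$. With $w^2=1+x^2/g^2$
the ratio becomes $w^2/[2(w-1)\sqrt{\sigma_0}]$, which is smallest
at $w=2$. Equal runs at $M$ and $M\pm\sqrt3\,\Gamma/2$ then give
$\Delta\Gamma/\Gamma=2/\sqrt{L\sigma_0}$.

{\it Very narrow resonances} - I now restore the radiation, with any
fixed $0\le\beta<1/2$, and consider one channel. Define
\begin{equation}
\bar b=\frac bA,\quad \delta=g+\bar b,\quad
X=\sqrt{2\ln(1/\delta)},\quad T=\GE(2-\beta)\,g\,X^{\beta-2}.
\end{equation}
Small $\delta$ means that the resonance is narrow compared with the
beam and that the background is small compared with the peak. The
result is that, for $\delta\to0$, the smallest error over all scans
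is
\begin{equation}\label{law}
\frac{\Delta\Gamma}{\Gamma}=[1+o(1)]\,
\frac{\sqrt{T+\bar b}}{T\sqrt{LA}}
\qquad\mbox{for every } 0\le\eps\le\infty .
\end{equation}
Any scan confined to a fixed window $|x|\le K$ has instead
\begin{equation}\label{old}
\frac{\Delta\Gamma}{\Gamma}\ge\frac{C_K}{g\sqrt{LA}}
=\frac{C_K}{\sqrt{L\sigma_0}}\Big(\frac{2\sm}{\Gamma}\Big)^{3/2},
\qquad C_K>0,
\end{equation}
even if $\sm$ is known exactly. For $b=\beta=0$, eq. (\ref{law})
reads
\[
\frac{\Delta\Gamma}{\Gamma}\simeq\frac{2\sm}{\Gamma}
\sqrt{\frac{2\ln(\sm/\Gamma)}{L\sigma_0}} .
\]

The proof starts from $S=S_0+\int_0^g\partial_gS\,dg$, where
\[
S_0(x)=\frac{\pi}{\GE(\beta)}\int_0^\infty k^{\beta-1}G(x-k)\,dk
\]
is the shape at zero width ($S_0=\pi G$ for $\beta=0$). Below, $c$
and $C$ are positive constants depending only on $\beta$. I need
four estimates.

(i) Keeping only $k\le1$ gives $S_0(x)\ge\pi G(|x|+1)$. For
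$x\le-1$, the inequality $G(x-k)\le G(x)e^{-|x|k}$ shows that
$S_0$, $S_0'$ and $S_0''$ are $O(x^2G(x))$.

(ii) From (\ref{shape}), $|\partial_gS|\le|m_1|\le C$ for all $x$
and all $g\ge0$.

(iii) The $m_n$ are parabolic cylinder functions, up to a factor.
For large $|\zeta|$ they obey
$m_n=\GE(n+1-\beta)\,\zeta^{\beta-n-1}[1+O(\zeta^{-2})]$, uniformly
in ${\rm Re}\,\zeta\ge0$ \cite{dlmf}. Put
$\tau(x)=\GE(2-\beta)\,g\,|x|^{\beta-2}$. Uniformly in $0<g\le1$,
the ratio $g\,\partial_gS/\tau$ then tends to $1$ for $x\to-\infty$
and to $\cos\pi\beta$ for $x\to+\infty$. Integrating in $g$, the
same holds for $(S-S_0)/\tau$. Likewise $S'-S_0'$ and $S''-S_0''$
are $o(\tau)$.

(iv) For small $\delta$ the definitions give $T\ge cg/X^2$ and
$c\delta/X^2\le T+\bar b\le\delta$.

For the bound on $I$ choose $a=p=q=0$, so that
$\Phi=A(g\,\partial_gS)^2/(S+\bar b)$, and fix $0<\eta<1$. For
$|x|\ge(1-\eta)X$, estimate (iii) and the growth of
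$y^2/(y+\bar b)$ with $y$ give
\[
\Phi\le[1+o(1)]\frac{A\tau^2}{\tau+\bar b}
\le\frac{1+o(1)}{(1-\eta)^4}\,\frac{AT^2}{T+\bar b}.
\]
For $|x|\le(1-\eta)X$ and small $\delta$, estimates (i) and (ii)
give $S\ge\pi G(|x|+1)-Cg\ge\delta^{1-\eta}$. There
$\Phi\le C^2Ag^2\delta^{\eta-1}$, which by (iv) is only a fraction
$O(X^4\delta^\eta)$ of $AT^2/(T+\bar b)$. Since $\eta$ is arbitrary,
eq. (\ref{bound}) shows that no scan improves on (\ref{law}).

In a fixed window the same estimates give
$\Phi\le C^2Ag^2/[\pi G(K+1)-Cg]$, which proves (\ref{old}).
Enlarging $\sm$ lowers both $A$ and $g$. Therefore (\ref{old}) also
applies, at equal total luminosity, to the method of ref.
\cite{ratio}.

It remains to reach (\ref{law}) with $\eps=\infty$. The functions
$S_0,S_0',S_0''$ are linearly independent, as their Fourier
transforms show. Hence there are three fixed points $x_j$ at which
the matrix of their values is invertible. The matrix of $S,S',S''$
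at these points has a bounded inverse for small $g$. Spend
$\eta L/3$ at each $x_j$, and the rest at the single point
$x_*=-(1+\eta)X$ below the resonance. Let $\hat S$ be the measured
cross-section minus $b$, divided by the nominal $A$, and form
\[
D=\hat S(x_*)-\sum_{j=1}^3c_j\hat S(x_j).
\]
Choose the $c_j$ so that this combination vanishes on $S$, $S'$ and
$S''$. Then $D$ has no first order response to $A$, $M$ or $\sm$.

By (i) and (iv), $S_0$ and its two derivatives at $x_*$ are
$O(X^2\delta^{(1+\eta)^2})=o(T+\bar b)$. Together with (iii) this
gives $c_j=O(T+\bar b)=O(\delta)$. Using (ii) and $g\delta=o(T)$,
\begin{align*}
\frac{\partial\langle D\rangle}{\partial\ln\Gamma}
&=g\,\partial_gS(x_*)+O(g\delta)=[1+o(1)]\,(1+\eta)^{\beta-2}\,T,\\
{\rm Var}\,D&=\frac{S(x_*)+\bar b}{(1-\eta)LA}
+\frac{O((T+\bar b)^2)}{\eta LA}
\le[1+o(1)]\,\frac{T+\bar b}{(1-\eta)LA}.
\end{align*}
The Cram\'er-Rao inequality gives
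$I\ge(\partial\langle D\rangle/\partial\ln\Gamma)^2/{\rm Var}\,D$.
Letting $\eta\to0$ after $\delta\to0$ yields (\ref{law}) for
$\eps=\infty$. A finite $\eps$ can only increase $I$, so the proof
is complete.

Thus a small part of the run calibrates the beam on the resonance
itself, and the rest measures the Breit-Wigner wing on the side that
has no radiative tail. The limit is approached slowly, so a
realistic case has to be computed directly.

{\it The 125 GeV Higgs} - I take the inputs of ref. \cite{GHL} for a
relative beam spread $R=0.003\%$. At $E=M$ the signal and background
are $12$ and $20$ pb for $b\bar b$, and $4.6$ and $0.05$ pb for
$WW^*$. I use $\sm=2.65$ MeV, $g=0.77$ (that is, $\Gamma=4.08$ MeV)
and $\beta=0.061$. The line shape follows from
\[
m_0=\sum_{k\ge0}\frac{(-\zeta)^k}{k!}\,2^{(k-\beta-1)/2}\,
\GE\Big(\frac{k+1-\beta}{2}\Big).
\]
For $|x|>2.4$ I continued this series by Taylor steps, using
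$m_0''+(x+ig)m_0'+(1-\beta)m_0=0$. At $|x|=6$ the result agrees with
the large-$\zeta$ expansion to better than $10^{-5}$. No simulation
is involved. With $r=S(x)/S(0)$ the values are the following, and
$v$ is obtained from (\ref{scores}).
\begin{center}
\begin{tabular}{|c|r|r|r|r|r|r|}
\hline
 & \multicolumn{3}{c|}{$x\le0$} & \multicolumn{3}{c|}{$x\ge0$}\\
\hline
$|x|$ & $r$ & $u$ & $z$ & $r$ & $u$ & $z$\\
\hline\hline
0   & 1.0000 & $-0.4203$ & 0.0525 & 1.0000 & $-0.4203$ & 0.0525\\
0.6 & 0.8826 & $-0.3576$ & 0.3612 & 0.9412 & $-0.3789$ & $-0.2496$\\
1.2 & 0.6534 & $-0.1906$ & 0.6307 & 0.7490 & $-0.2439$ & $-0.4989$\\
1.5 & 0.5320 & $-0.0718$ & 0.7354 & 0.6358 & $-0.1492$ & $-0.5891$\\
1.8 & 0.4215 & 0.0651 & 0.8118 & 0.5276 & $-0.0440$ & $-0.6495$\\
2.0 & 0.3570 & 0.1631 & 0.8446 & 0.4622 & 0.0280 & $-0.6717$\\
2.4 & 0.2532 & 0.3628 & 0.8644 & 0.3525 & 0.1647 & $-0.6739$\\
2.7 & 0.1959 & 0.5034 & 0.8417 & 0.2891 & 0.2511 & $-0.6441$\\
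3.0 & 0.1532 & 0.6256 & 0.7944 & 0.2399 & 0.3177 & $-0.5966$\\
3.3 & 0.1218 & 0.7240 & 0.7327 & 0.2023 & 0.3632 & $-0.5408$\\
3.6 & 0.0987 & 0.7978 & 0.6667 & 0.1734 & 0.3901 & $-0.4848$\\
4.2 & 0.0687 & 0.8861 & 0.5473 & 0.1336 & 0.4058 & $-0.3887$\\
4.8 & 0.0509 & 0.9278 & 0.4585 & 0.1082 & 0.3966 & $-0.3195$\\
5.4 & 0.0394 & 0.9489 & 0.3952 & 0.0907 & 0.3796 & $-0.2705$\\
6.0 & 0.0316 & 0.9614 & 0.3483 & 0.0780 & 0.3612 & $-0.2346$\\
\hline
\end{tabular}
\end{center}
I propose three scans, one for each level of knowledge of the beam.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Scan & Intended $\eps$ & Points $x_i$ & Fractions $\xi_i$\\
\hline\hline
I & 0 & $-3.0,\ 0,\ 3.0$ & $0.39,\ 0.27,\ 0.34$\\
II & $1\%$ & $-4.2,\ -0.6,\ 3.6$ & $0.70,\ 0.21,\ 0.09$\\
III & $\infty$ & $-4.8,\ -1.8,\ 0,\ 1.8$ & $0.78,\ 0.15,\ 0.03,\ 0.04$\\
\hline
\end{tabular}
\end{center}
The first comparison is with the scan of ref. \cite{source}, which
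has $1/5$ of the luminosity at the peak and $2/5$ at each of
$x=\pm2$. The others are uniform scans U$n$, with $n$ points
centered on $M$ and spaced by $0.6\,\sm$. I take U11, which covers
$\pm8$ MeV, to represent the strategy of ref. \cite{BGL}. U15 and
U21 show what is gained by widening the range.

After minimizing over $a_F$ and $p$, the sum $\sum_i\xi_i\Phi(x_i)$
takes the form $J_1-2qJ_2+q^2J_3$. Then
\begin{equation}
I=L\left[J_1-\frac{J_2^2}{J_3+1/(L\eps^2)}\right].
\end{equation}
The next Table gives the $J$'s in pb and the errors for $L=20$
fb$^{-1}$. A dash means that the scan cannot separate $\Gamma$ from
$\sm$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & \multicolumn{3}{c|}{Information} &
 \multicolumn{3}{c|}{Error on $\Gamma_H$}\\
\hline
Scan & $J_1$ & $J_2$ & $J_3$ & $\eps=0$ & $\eps=1\%$ & $\eps=\infty$\\
\hline\hline
Ref. \cite{source} & 0.2561 & 0.4973 & 0.9655 & 1.40\% & 2.39\% & $-$\\
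U11 & 0.2583 & 0.4083 & 0.6835 & 1.39\% & 2.06\% & 5.9\%\\
U15 & 0.2762 & 0.3592 & 0.5443 & 1.35\% & 1.81\% & 3.6\%\\
U21 & 0.2395 & 0.2703 & 0.3937 & 1.44\% & 1.78\% & 3.0\%\\
\hline
I & 0.4355 & 0.5854 & 0.7868 & {\bf 1.07\%} & 1.72\% & $-$\\
II & 0.3008 & 0.2157 & 0.1547 & 1.29\% & {\bf 1.48\%} & $-$\\
III & 0.1581 & 0.0805 & 0.1314 & 1.78\% & 1.84\% & {\bf 2.14\%}\\
\hline
\multicolumn{4}{|c|}{Lower bound for any scan} & 1.05\% & 1.44\% & 2.04\%\\
\hline
\end{tabular}
\end{center}
The last row comes from (\ref{bound}) with the following choices.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & & & & & \multicolumn{2}{c|}{Maximum of $\Phi$ (pb)}\\
$\eps$ & $a_{b\bar b}$ & $a_{WW^*}$ & $p$ & $q$ & on the grid & value used\\
\hline\hline
0 & $-0.31$ & $-0.135$ & 0.083 & 0 & 0.441 & 0.45\\
$1\%$ & $-0.23$ & $-0.075$ & 0.14 & 0.37 & 0.165 & 0.17\\
$\infty$ & $-0.17$ & $-0.025$ & 0 & 0.70 & 0.115 & 0.12\\
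\hline
\end{tabular}
\end{center}
The inequality (\ref{bound}) is exact, but these three maxima are
numerical evaluations. Interpolation between the tabulated points
raises them by about $0.002$ pb at most, and beyond $|x|=6$ the
function $\Phi$ falls off with the weights $W_F$. At this accuracy,
scans I, II and III are within about $2\%$, $2\%$ and $5\%$ of the
smallest error possible at this value of $R$.

To match the three boldface entries, U11 needs $1.7$, $5.1$ and
$7.5$ times the luminosity. The best listed uniform scan for each
column needs $1.6$, $1.7$ and $2.0$ times the luminosity. Ref.
\cite{GHL} quotes $\Delta\Gamma=0.14$ MeV for $4.2$ fb$^{-1}$ and a
known spread, while scan I gives $0.095$ MeV with the same
cross-sections and luminosity.

If $\sm$ is fixed at a wrong value, the fitted width shifts by
$\Delta\Gamma/\Gamma=-(J_2/J_1)\,\Delta\sm/\sm$. The factor
$J_2/J_1$ is $1.94$ for the scan of ref. \cite{source}, $1.58$ for
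U11 and $0.72$ for scan II. Scan II has both a smaller statistical
error and a smaller induced error than all four comparison scans.

The new scans require approximate values of $M$ and $\Gamma$. A
first run of $1$ fb$^{-1}$ with U11 gives them to $0.08$ MeV and
$6\%$ at the nominal spread, and these data remain in the final fit.
The scans are designed for the width, and they collect only $73\%$,
$44\%$ and $27\%$ as many Higgs bosons as U11. I have assumed a
Gaussian beam, and known backgrounds, energy differences and
relative luminosities. A beam halo would matter most for scan III.
I have not repeated the detector-level analysis of ref. \cite{BGL},
so the Table compares strategies at common inputs.

To summarize, for a very narrow resonance in a clean channel the
best error on the width is given by (\ref{law}). It improves the
$(\sm/\Gamma)^{3/2}$ behavior of the standard methods and requires
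no external value of the energy spread. For the Higgs boson, three
or four energies come within about $5\%$ of the best possible scan.
With $20$ fb$^{-1}$ and no information on $\sm$, they measure the
width more precisely than the traditional three-point scan does
with $\sm$ known to one per cent.

\end{document}
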